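\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{prop}{\bfseries Proposition}[section]
\newtheorem{theo}[prop]{\bfseries Theorem}
\newtheorem{lemm}[prop]{\bfseries Lemma}
\newtheorem{coro}[prop]{\bfseries Corollary}
\theoremstyle{definition}
\newtheorem{exem}[prop]{Example}

\def\PP{{{\bf P}^1}}
\def\OO{{\mathscr O}}
\def\W{{\mathscr W}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{On the genus and the ramification of \'etale covers of the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Zapponi \cite{Z1} proved that a once punctured curve $X\setminus P$ of genus $g\geq1$ is a finite \'etale cover of the affine line exactly when $X$ carries an exact differential form with divisor $(2g-2)P$. He showed that the degree can then be taken at most $(2g-1)p$, and he expressed its least value through the Cartier operator. This does not tell which genera and degrees occur, and it concerns only covers with one point above infinity. Our aim is to allow any number of points and to prescribe the genus, the degree and the ramification at the same time.

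For a connected \'etale cover of genus $g$ and degree $d$, the ramification indices $e_1,\dots,e_n$ and the different exponents $\delta_1,\dots,\delta_n$ above infinity satisfy
$$\sum e_i=d,\qquad\sum\delta_i=2g-2+2d,\qquad
\begin{cases}\delta_i=e_i-1&\text{if }p\nmid e_i,\\ \delta_i\geq e_i\text{ and }p\nmid\delta_i+1&\text{if }p\mid e_i.\end{cases}$$
We prove that {\it for $g\geq1$ these necessary conditions are sufficient, except possibly when all of the following hold: $p\geq7$, $2\leq g<p/2$, $n\geq2$, one index equals $p$ and the others are less than $p$} (Theorem~\ref{main}). The answer is therefore complete if two points are wild, if some index exceeds $p$, if $g>p/2$, if $p\leq5$, and in the $1$-pointed setting of \cite{Z1}. In that setting the bound $(2g-1)p$ turns out to be optimal for all $g$ and $p$ for which a cover exists. For each $p$ we reduce the excluded family to finitely many cases, which we do not settle in general. In genus zero the conditions are not sufficient.

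The difficulty lies in keeping the indices small. Even when an exact form with the right divisor is given, the Riemann--Roch argument of \cite{Z1} guarantees a cover only if $\sum\lfloor e_i/p\rfloor\geq2g-1$. Here $2g-1$ is replaced by $2$, and by $1$ when $g>p/2$.

Earlier existence results mostly concern Galois covers. Pries \cite{P1,P2} showed how to increase the conductor of a given cover. Covers with alternating group and small conductor were constructed in \cite{BP,B,MP,DK}. The special case $n=1$, $d=p$ of our theorem is close to these works, and we do not regard it as essentially new: it can also be derived from \cite{P1} and the degree $p$ polynomials of \cite{W,Z2}. Hippold \cite{H} proved that the spaces of exact forms with a given divisor type are smooth and computed their dimension when they are non-empty. Three of our tools are borrowed: formal patching \cite{HS}, the plumbing of differentials \cite{BCGGM}, and the picture of an inseparable component carrying separable tails, which comes from the stable reduction of covers \cite{R,W}.

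Section 1 fixes the notation. Section 2 explains how to glue covers without increasing the orders of their poles. The pieces of genus zero and one are constructed in sections 3 and 4, the latter by computing heights on an elliptic surface. The theorem is proved in section 5, and the last section illustrates its limits.

\section{Notation and ramification types}

Curves are smooth, projective and connected unless otherwise stated. For a divisor $D$ we write $L(D)$ and $H^1(D)$ for the cohomology groups of $\OO(D)$. If $u$ is a separating variable, the form $f\,du$ is exact if and only if $\partial_u^{p-1}f=0$. Hence exactness can be tested after completion, and it passes to reductions.

For a non-zero exact form $\omega$ and a point $P$, put $s_P(\omega)=v_P(\omega)+1$. This integer $s$ is prime to $p$, and $\omega=d(t^s)$ for a suitable formal uniformizer $t$ at $P$. A {\it signature of genus $g$} is a list $(s_1,\dots,s_n)$ of $n\geq1$ integers prime to $p$ with $\sum(s_i-1)=2g-2$. A form {\it has this signature} if its divisor is $\sum(s_i-1)P_i$ for distinct points $P_i$. For $s$ prime to $p$ we define $\kappa(s)$ by
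$$\kappa(s)\equiv1-s\pmod p,\qquad2\leq\kappa(s)\leq p,$$
and we abbreviate $\kappa_i=\kappa(s_i)$.

A {\it type of genus $g$} is a list $\tau=((e_1,s_1),\dots,(e_n,s_n))$, where $(s_i)$ is a signature of genus $g$, the $e_i$ are positive integers, and for each $i$
$$\text{either}\quad s_i=-e_i,\qquad\text{or}\quad p\mid e_i\ \text{ and }\ s_i>-e_i.$$
With $\delta_i=2e_i+s_i-1$, these are the conditions of the introduction. The {\it weight} of $\tau$ is $w(\tau)=\sum\lfloor e_i/p\rfloor$. If $g\geq1$ then some $s_i$ is positive, so $w(\tau)\geq1$.

A {\it weak realization} of $\tau$ is a curve $X$ with distinct points $P_i$ and a function $x\in L(\sum e_iP_i)$ such that $\Div(dx)=\sum(s_i-1)P_i$. It is a {\it realization} if $v_{P_i}(x)=-e_i$ for all $i$. A realization is the same thing as a connected finite \'etale cover of the affine line with indices $e_i$ and different exponents $\delta_i$ above infinity.

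If such objects exist over an extension of $k$, they exist over $k$: spread them out over a finitely generated $k$-algebra and specialize at a general closed point. We use this without further comment.

The next lemma is a variant of \cite[Lemma 2.1]{Z1}.

\begin{lemm}\label{prim} Let $\omega\neq0$ be exact and let $B$ be a divisor with $H^1(B)=0$. Then $\omega=dx$ with $v_Q(x)\geq\min\{s_Q(\omega),-p\,v_Q(B)\}$ at every point $Q$. On an affine open subset the same holds for every $B$.
\end{lemm}

\begin{proof} Write $\omega=dy$. For each $Q$ choose $r_Q$ in the completed local field with $v_Q(y-r_Q^p)=s_Q(\omega)$. Almost all $r_Q$ are integral. The vanishing of $H^1$ gives a rational function $h$ with $v_Q(r_Q-h)\geq-v_Q(B)$ for all $Q$. Take $x=y-h^p$.
\end{proof}

\section{\'Etale covers of the affine line. Patching}

We recall formal patching in the form we need (cf.~\cite{HS}). Put $\Lambda=k[[\pi]]$. Let $X_0$ be a connected projective nodal curve, let $T$ be a finite set which contains the nodes and meets every component, and put $U=X_0\setminus T$. Choose a formal uniformizer on each branch at $T$. To a smooth point of $T$ attach the ring $\Lambda[[t]]$, and to a node a ring $\Lambda[[t,t']]/(tt'-\pi^M)$ with $M\geq1$. These rings map to the rings $k((t))[[\pi]]$ of their branches. For each branch choose a continuous $\Lambda$-automorphism $\theta$ of $k((t))[[\pi]]$ with $\theta(t)\equiv t\bmod\pi$. It is the identity unless we say otherwise.

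There is then a flat projective $\Lambda$-curve with special fibre $X_0$, glued from $\OO(U)[[\pi]]$ and these local rings by identifying a function $f$ on $U$ with $\theta(f)$ on each branch. Its generic fibre is smooth and geometrically connected. Compatible functions or forms on the pieces, with bounded powers of $\pi$ as denominators and bounded poles along the sections $t=0$, define a rational function or form on the generic fibre. Its zeros and poles can be read on the pieces.

The automorphisms will come from the following consequence of Taylor's formula, in which $\theta(t)$ is found one power of $\pi$ at a time:
\begin{equation}\label{hensel}
\begin{gathered}\text{if $f\in k((t))$, $df\neq0$ and $y\in k((t))[[\pi]]$,}\\
\text{there is a unique $\theta$ with $\theta(f)=f+\pi y$.}\end{gathered}
\end{equation}

\begin{lemm}\label{raise} A type which has a weak realization is realizable.
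\end{lemm}

\begin{proof} Let $(X,P_i,x)$ be a weak realization. If $p\nmid e_i$ then already $v_{P_i}(x)=-e_i$. Patch with $X_0=X$ and $T=\{P_i\}$. Keep $x$ on $U$, and replace it by $x+\pi t^{-e_i}$ at each $P_i$ with $p\mid e_i$. By (\ref{hensel}) these functions are compatible for suitable $\theta$. On each piece $dx$ is unchanged, and the poles now have the required orders.
\end{proof}

\begin{lemm}\label{plumb} Let $\eta,\eta'$ be exact forms on curves $Y,Y'$ whose signatures contain the entries $\sigma_1,\dots,\sigma_r$ and $-\sigma_1,\dots,-\sigma_r$ respectively, with $r\geq1$ and all $\sigma_j>0$. Join $Y$ and $Y'$ at the corresponding $r$ pairs of points. The resulting nodal curve has a smoothing whose generic fibre carries an exact form having the remaining entries as signature.
\end{lemm}

\begin{proof} At the $j$-th node write $\eta=d(t^{\sigma_j})$ and $\eta'=d(t'^{-\sigma_j})$. Take $tt'=\pi^{N/\sigma_j}$, where $N$ is a common multiple of the $\sigma_j$. Then $\eta$ and $\pi^N\eta'$ patch. No zero or pole of the resulting form specializes to a node. The form is exact because it is so in the completion along $Y$.
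\end{proof}

This lemma gives no information on the poles of a primitive. To control them we let the cover degenerate to an inseparable map on one component.

\begin{prop}\label{attach} Let $(e_1,s_1),\dots,(e_m,s_m)$ be pairs as in the definition of a type. Let $\eta$ be an exact form on a curve $Y$, with signature $(s_1,\dots,s_m,-\sigma_1,\dots,-\sigma_r)$ at points $P_1,\dots,P_m,Q_1,\dots,Q_r$, where all $\sigma_j>-p$. Put $B=\sum\lfloor e_i/p\rfloor P_i$. For each $j$ let $\tau_j$ be a realizable type with a distinguished pair $(pb_j,\sigma_j)$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] all $b_j$ equal $1$, $H^1(B)=0$, and there is $z\in L(B)$ such that $dz$ vanishes at no $Q_j$;
\item[\rm(b)] $Y=\PP$, $r=1$ and $b_1\leq\deg B$.
\end{enumerate}
Then the type formed by the $(e_i,s_i)$ and the undistinguished pairs of the $\tau_j$ is realizable.
\end{prop}

\begin{proof} Lemma~\ref{prim} gives a primitive $\phi$ of $\eta$, regular outside the marked points, with $v_{P_i}(\phi)\geq-e_i$ and $v_{Q_j}(\phi)\geq\min\{-\sigma_j,0\}$. Since $-\sigma_j<p$, there is a uniformizer $t=t_j$ at $Q_j$ such that $\phi-t^{-\sigma_j}$ is constant.

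Let $(X_j,x_j)$ realize $\tau_j$, with distinguished pole $Q_j'$. In a suitable uniformizer $t'$ at $Q_j'$ we have
$$x_j=u_j^p+t'^{\sigma_j},\qquad u_j=\sum_{l\geq-b_j}a_{j,l}\,t'^l,\qquad a_{j,-b_j}\neq0.$$
Form $X_0$ by identifying each $Q_j$ with $Q_j'$, and let $T$ consist of all marked points.

Assume (a). Replacing $(x_j,t')$ by $(\lambda^{\sigma_j}x_j,\lambda t')$ multiplies $a_{j,-1}^p$ by $\lambda^{p+\sigma_j}$. So we may suppose that $a_{j,-1}=(dz/dt_j)(Q_j)$. Choose positive integers $N$, $M_j$ with $N=M_j(p+\sigma_j)$ for all $j$, and take $tt'=\pi^{M_j}$ at the $j$-th node. As $H^1(B)=0$, for $l\geq1$ there is $h_{j,l}\in L(B+lQ_j)$ with $h_{j,l}-t_j^{-l}$ regular at $Q_j$. On $Y$ put
$$Z=z+\sum_j\sum_{l\geq1}a_{j,l}\,\pi^{M_j(l+1)}h_{j,l},\qquad x=Z^p+\pi^N\phi.$$
The expansion of $Z$ at $Q_j$ lies in the ring of the node, namely
$$Z=\pi^{M_j}\sum_{l\geq1}a_{j,l}\,t'^l+\sum_{l\geq0}c_lt^l,\qquad c_l\in\Lambda,\quad c_1\equiv a_{j,-1}\bmod\pi.$$
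Moreover $\pi^Nt^{-\sigma_j}=\pi^{pM_j}t'^{\sigma_j}$. Substituting $t=\pi^{M_j}/t'$, we find on the branch of $X_j$
$$x=\gamma_j+\pi^{pM_j}(x_j+\pi y_j),\qquad\gamma_j\in\Lambda,\quad y_j\in k((t'))[[\pi]].$$
By (\ref{hensel}), applied on this branch, $x$ patches with the function $\gamma_j+\pi^{pM_j}x_j$ on $X_j$.

Assume (b), and take $tt'=\pi$. Since $H^1(B-(b_1+1)Q_1)=0$, for each $l\geq-b_1$ there is a function $h_l$ with poles bounded by $B$ outside $Q_1$ and with $h_l=t^{-l}+O(t^{b_1+1})$. On $Y$ put
$$Z=\sum_{l\geq-b_1}a_{1,l}\,\pi^lh_l,\qquad x=Z^p+\pi^{\sigma_1}\phi.$$
Then $\pi^{b_1}Z$ lies in the ring of the node, and $Z\equiv u_1\bmod\pi$ on the branch of $X_1$. On that branch $x=\gamma+x_1+\pi y$ with $\gamma\in k((\pi))$ and $y\in k((t'))[[\pi]]$. So $x$ patches with $\gamma+x_1$.

In both cases $dx$ is, on each piece, a constant multiple of $\eta$ or of some $dx_j$. At a node it is a constant multiple of $d(t^{-\sigma_j})$, so no zero or pole of $dx$, and no pole of $x$, specializes there. The pole of $x$ at $P_i$ has order at most $e_i$, and the undistinguished poles of the $x_j$ keep their orders. We have obtained a weak realization, and Lemma~\ref{raise} applies.
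\end{proof}

If $Y=\PP$ and $B\neq0$, a function $z$ as in (a) always exists: take one of degree one.

\section{Exact forms. Genus zero}

Call a list $J=(s_1,\dots,s_r)$ of $r\geq2$ integers prime to $p$ {\it mergeable} if, after renumbering, the integers
$$a=p+1-\kappa_1,\qquad m=\sum_{i=2}^r(\kappa_i-1)$$
satisfy $r-1\leq a\leq m<p$. Put $s_J=1+\sum(s_i-1)$. The inequalities imply
\begin{equation}\label{size}
\sum_{i\in J}(\kappa_i-1)\geq p,\qquad\sum_{i\in J}\kappa_i\leq2p.
\end{equation}

\begin{lemm}\label{merge} If $J$ is mergeable, then $p\nmid s_J$ and $\PP$ carries an exact form with signature $(s_1,\dots,s_r,-s_J)$.
\end{lemm}

\begin{proof} Put $a'=m+r-1-a$, so that $r-1\leq a'\leq m$. On the sphere, join a black and a white vertex by $r-1$ edges and number the faces $2,\dots,r$. Add $\kappa_i-2$ pendant edges inside the $i$-th face, distributing them so that the two vertices get valencies $a$ and $a'$.

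This dessin defines a three point cover of genus zero and degree $m$. Its poles have orders $\kappa_2-1,\dots,\kappa_r-1$. It has a point of index $a$ above $0$, a point of index $a'$ above $1$, and no other finite ramification. Since $m<p$, its monodromy group has order prime to $p$. So a cover $\phi$ with the same indices exists over $k$, by Grothendieck's description of the prime-to-$p$ fundamental group \cite[XIII, 2.12]{SGA}.

The form $d\phi$ has signature $(a,1-\kappa_2,\dots,1-\kappa_r,a')$. The first $r$ entries are congruent to $s_1,\dots,s_r$ modulo $p$, hence $a'\equiv-s_J$. It remains to multiply $d\phi$ by a suitable $p$-th power.
\end{proof}

\begin{lemm}\label{greedy} If a list satisfies $\sum(\kappa_i-1)\geq p$, any given entry belongs to a mergeable sublist. If the sum equals $p$, the whole list is mergeable.
\end{lemm}

\begin{proof} Number the list so that $\kappa_1$ is maximal and the given entry comes first or second. Let $r$ be minimal with $\sum_{i\leq r}(\kappa_i-1)\geq p$. Then $r\geq2$, and the first $r$ entries satisfy $a\leq m$ and $m-(\kappa_r-1)\leq a-1$. The last inequality gives $r-2\leq a-1$ and $m\leq a+\kappa_1-2=p-1$. The second assertion follows from (\ref{size}).
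\end{proof}

There is also an obstruction, which will restrict degenerations in the next section.

\begin{lemm}\label{obst} Let $\eta\neq0$ be an exact form on $\PP$ whose order is divisible by $p$ outside distinct points $Q_0,\dots,Q_r$, with $r\geq2$. Then $\sum_j\kappa(s_{Q_j}(\eta))\geq2p+2$.
\end{lemm}

\begin{proof} Call the summands $\kappa_j$. Their sum exceeds $2$ and is congruent to $2$ modulo $p$. Suppose it equals $p+2$, and put $N=\kappa_1+\dots+\kappa_r\leq p$. Multiplying by a $p$-th power, we may assume that $\Div(\eta)=(N-2)Q_0-\sum_{j\geq1}\kappa_jQ_j$. Lemma~\ref{prim} with $B=0$ gives a primitive of degree $N-r<p$. It is tamely ramified, so its index at $Q_0$ is $N-1$. This exceeds its degree, which is absurd.
\end{proof}

\section{An elliptic interlude. Heights}

For a signature of genus one, $\sum\kappa_i$ is a multiple of $p$. The essential case is $\sum\kappa_i=p$. We then write
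$$s_i-1=pq_i-\kappa_i,\qquad\text{so that}\quad q_i=\lceil s_i/p\rceil,\quad\sum q_i=1.$$
We first need a rigidity property. It is a special case of the main theorem of \cite{H}; we include a short proof.

\begin{lemm}\label{rigid} Let $(s_i)$ be a signature of genus one with $\sum\kappa_i=p$, and let $(E,P_1,\dots,P_n)$ be a smooth pointed curve of genus one over $A=k[\pi]/(\pi^N)$. Suppose that $\Omega^1_{E/A}\otimes\OO(-\sum(s_i-1)P_i)$ has a generator $\omega$ which is exact on a dense open set. Then $(E,P_i)$ is a trivial deformation of its closed fibre.
\end{lemm}

\begin{proof} By induction, assume that $N\geq2$ and that the deformation is trivial modulo $\epsilon=\pi^{N-1}$. After scaling, $\omega$ agrees modulo $\epsilon$ with its reduction $\omega_0$. Lift the trivialization on affine open sets $U_a$. There $\omega=\omega_0+\epsilon\eta_a$, with $\eta_a$ exact and $\eta_a/\omega_0$ regular.

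Contraction with $\omega_0$ identifies the vector fields vanishing at the $P_i$ with the sections $f$ of $\OO(-\sum s_iP_i)$. Changing the trivialization by $f$ changes $\eta_a$ by $df$. By Lemma~\ref{prim} we can arrange that all $\eta_a$ vanish. The cocycle of the deformation then consists of $p$-th powers, so its class lies in the image of the Frobenius map
$$F:H^1\big(-\textstyle\sum q_iP_i\big)\longrightarrow H^1\big(-\sum s_iP_i\big).$$
The source has dimension one. Choose primitives $y_a$ of $\omega_0$ which are sections of $\OO(-\sum s_iP_i)$ on $U_a$. The class of $(y_a-y_b)^{1/p}$ is killed by $F$. It is non-zero, since otherwise $\omega_0$ would have a primitive in $L(-\sum s_iP_i)$, and this space vanishes because $\sum s_i=n>0$. Hence $F=0$.
\end{proof}

\begin{prop}\label{base} Every signature $(s_1,\dots,s_n)$ of genus one with $\sum\kappa_i=p$ is the signature of an exact form. If $n\geq3$ and indices $i,j,l$ with $l\notin\{i,j\}$ are given (we allow $i=j$), we can also require that $P_i+P_j\not\sim2P_l$.
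\end{prop}

\begin{proof} Number the entries so that $\kappa_1$ is maximal.

\smallskip{\it Step 1: a family.} Since $n\leq p-n$, the list $(n,1-\kappa_1,\dots,1-\kappa_n)$ is mergeable, with $a=n$ and $m=p-n$. So $\PP$ carries an exact form with signature $(n,1-\kappa_1,\dots,1-\kappa_n,p-n)$. The exact form $(u-1)^pu^{-n-1}du$ has signature $(p+1,-n,n-p)$. Joining the two lines at two points by Lemma~\ref{plumb}, we get a curve $E$ of genus one with an exact form $\omega$ such that
$$\Div(\omega)=pR-\sum\kappa_iP_i.$$
It has multiplicative reduction, so its $j$-invariant is transcendental over $k$. By Lemma~\ref{prim}, after a finite extension, $\omega=dx$ with
$$x\in L(D),\qquad D=pP_1+\sum_{i\geq2}(\kappa_i-1)P_i.$$

These data are defined over a finitely generated extension of $k$. Complete the $j$-invariant to a transcendence basis, and replace $k$ by the algebraic closure of the field generated by the other basis elements. The data are now defined over the function field of a curve $C/k$, and $E$ is not isotrivial. After replacing $C$ by a cover, $(E,P_1,\dots,P_n)$ has a stable model $\W\to C$.

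\smallskip{\it Step 2: the fibres of $\W$ are irreducible, and $R$ passes through the node of each singular fibre.} On the normalization of each component of a fibre, a constant multiple of $\omega$ reduces to a non-zero exact form. Modulo $p$, its order is $-\kappa_i$ at $P_i$ and $0$ at the unmarked smooth points. The orders on the two branches of a node add up to $-2$, or to $p-2$ if $R$ specializes to the node. So the two values of $\kappa$ at a node add up to $p+2$.

If the fibre has $\nu$ nodes, the sum of $\kappa$ over all marked points and branches is thus $p+\nu(p+2)$. Since the arithmetic genus is one, exactly $\nu$ components are rational. Stability and Lemma~\ref{obst} give
$$\nu(2p+2)\leq p+\nu(p+2),$$
and the inequality is strict if some component has genus one. Hence the fibre is smooth, or rational with one node.

In the second case, suppose that $R$ avoids the node. A multiple of $\omega$ then generates the dualizing sheaf there, so its reduction has simple poles on the two branches. This is impossible for an exact form.

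\smallskip{\it Step 3: $R$ meets $P_1$.} By Step 2, $\W$ is the Weierstra{\ss} model of $(E,P_1)$. Let $\chi>0$ be the degree of the conormal bundle of the section $P_1$. We claim that
\begin{equation}\label{meet}
p\,(R\cdot P_1)\geq(p+1-\kappa_1)\chi.
\end{equation}
In terms of a local equation $t$ of $P_1$, write
$$x=\alpha t^{-p}+\cdots,\qquad\omega=(\beta t^{-\kappa_1}+\cdots)\,dt.$$
Here $\alpha\neq0$, for otherwise $\deg x<p$ and $dx$ could not have a zero of order $p$. The expression $(\beta/\alpha)(dt)^{p+1-\kappa_1}$ does not depend on $t$. It is a non-zero rational section of a line bundle of degree $(p+1-\kappa_1)\chi$ on $C$, and it is unchanged by affine transformations of $x$.

Fix $v\in C$. The sections of $\OO(D)$ over $\OO_{C,v}$ form a free module which commutes with reduction, and $1$ is part of a basis. So after an affine transformation $x$ has a non-constant reduction $\bar x\in H^0(\W_v,\OO(D))$. Suppose that $d\bar x=0$. Then $\bar x=z^p$, where $z$ has a single simple pole on the normalization of $\W_v$. So $\W_v$ is nodal and $z$ is injective on the normalization. But $\bar x$ takes the same value on both branches of the node, a contradiction.

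Hence $d\bar x\neq0$, and the divisor of $dx$ has no vertical part at $v$. It follows that $v(\beta)=p\,(R\cdot P_1)_v$, while $v(\alpha)\geq0$. Summing over $v$ proves (\ref{meet}).

\smallskip{\it Step 4: heights.} We use Shioda's formula \cite[Theorem 8.6]{Sh}. The canonical height $h$ is a quadratic form on ${\rm Pic}^0(E)$, and for distinct sections $A,A'$ of the minimal regular model
$$h(A-A')=2\chi+2\,(A\cdot A')-c(A,A').$$
The term $c(A,A')$ depends only on the fibre components met by $A$ and $A'$, and it vanishes if they meet the same component of every fibre. By Step 2, $h(P_i-P_j)=2\chi$ for $i\neq j$. Therefore
\begin{equation}\label{height}
h\Big(\sum m_iP_i\Big)=\chi\sum m_i^2\qquad\text{whenever}\quad\sum m_i=0.
\end{equation}

Let $S$ be the section with $S\sim\sum q_iP_i$ on $E$. It lies in the smooth locus of $\W$, which is a group scheme. So $S\neq R$, these two sections can meet only in smooth fibres, and $c(R,S)=c(R,P_1)$. Now apply (\ref{height}) to $p(S-R)\sim\sum(pq_i-\kappa_i)P_i$ and to $p(P_1-R)$, and subtract. We get
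$$2p\,(R\cdot S-R\cdot P_1)=\chi\Big(p\sum q_i^2-2\sum q_i\kappa_i-p+2\kappa_1\Big).$$
Put $\rho=\sum|q_i|\geq1$. Then $\sum q_i^2\geq\rho$ and $2\sum q_i\kappa_i\leq\kappa_1(\rho+1)$, so the bracket is at least $(p-\kappa_1)(\rho-1)\geq0$. With (\ref{meet}) this gives
\begin{equation}\label{meet2}
p\,(R\cdot S)\geq(p+1-\kappa_1)\chi>0.
\end{equation}

Let $v$ be a point where $R$ meets $S$, and normalize $x$ at $v$ as in Step 3. Choose a function $f$ with divisor $\sum q_iP_i-S$ over $\OO_{C,v}$. Then
\begin{equation}\label{form}
\Div\big(d(f^px)\big)=\sum(s_i-1)P_i+pR-pS.
\end{equation}
On the smooth fibre $\W_v$ the $P_i$ are distinct, and this form has the required signature.

\smallskip{\it Step 5: the additional condition.} Let $S'$ be the section with $S'\sim P_i+P_j-P_l$. By (\ref{height}), $h(S'-P_l)$ equals $6\chi$ or $8\chi$. So $S'\neq P_l$ and $S'\cdot P_l\leq3\chi$.

Let $v$ be as above, with uniformizer $\pi$, and put $\mu=(R\cdot S)_v$. The Cartier divisors $pR$ and $pS$ coincide modulo $\pi^{p\mu}$. By (\ref{form}) and Lemma~\ref{rigid}, the pointed curve is constant modulo $\pi^{p\mu}$. So if $P_i+P_j\sim2P_l$ on $\W_v$, then $(S'\cdot P_l)_v\geq p\mu$. If this happened at every such $v$, (\ref{meet2}) would give $3\geq p+1-\kappa_1$. But $p-\kappa_1=\kappa_2+\dots+\kappa_n\geq4$ when $n\geq3$.
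\end{proof}

\begin{coro}\label{one} Every signature of genus one is the signature of an exact form.
\end{coro}

\begin{proof} We use induction on $n$. By Proposition~\ref{base} we may assume that $\sum\kappa_i\geq2p$, whence $\sum(\kappa_i-1)\geq p$. Choose a mergeable sublist $J$. Replacing it by the entry $s_J$ gives a shorter signature of genus one. Join a form with that signature to the form of Lemma~\ref{merge} by Lemma~\ref{plumb}.
\end{proof}

\section{\'Etale covers of the affine line. Prescribed ramification}

One more family of pieces is needed. It comes from polynomials of degree $p$ with a single finite critical value, which appear in \cite{W,Z2}.

\begin{lemm}\label{hyper} If $1\leq g<p/2$, the type $((p,2g-1))$ is realized on a curve $y^2=f(u)$ by a function $x=y\varphi(u)$, where $f$ and $\varphi$ are polynomials and $\deg f=2g+1$.
\end{lemm}

\begin{proof} Let $f$ and $\varphi$ be monic of degrees $2g+1$ and $N=(p-2g-1)/2$. They depend on $2g+1+N$ parameters. The polynomial $W=f'\varphi+2f\varphi'$ has degree at most $2g+N-1$, so it is constant if $2g+N-1$ equations hold. These have the solution $(u^{2g+1},u^N)$, so their solution set has dimension at least two.

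Since $(f\varphi^2)'=\varphi W$, the solutions with $W=0$ satisfy $f\varphi^2=(u-c)^p$ and form a curve. Hence there is a solution with $W\in k^*$. Then $f$ has simple roots, $x=y\varphi$ has a single pole, of order $p$, and $dx=W\,du/2y$.
\end{proof}

Call a type {\it exceptional} if it has weight one, $n\geq2$ and $2\leq g<p/2$. After renumbering, its indices are $e_1=p$ and $e_2,\dots,e_n<p$. Call it {\it small} if moreover
$$2g+\sum_{i\geq2}(e_i+1)\leq p.$$
There are finitely many small types for each $p$, and none for $p\leq5$.

\begin{theo}\label{main} Every non-exceptional type of genus $g\geq1$ is realized by a connected finite \'etale cover of the affine line. If the small types are realizable in characteristic $p$, in particular if $p\leq5$, then so is every type of positive genus.
\end{theo}

\begin{proof} Let $\tau=((e_i,s_i))$ have genus $g\geq1$ and weight $w$. On any curve with marked points $P_i$, put $B=\sum\lfloor e_i/p\rfloor P_i$. This divisor has degree $w\geq1$.

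\smallskip{\it The case $g=1$.} Take the form given by Corollary~\ref{one}. Since $H^1(B)=0$, Lemma~\ref{prim} yields a weak realization, and Lemma~\ref{raise} applies.

\smallskip{\it The case $g\geq2$, $w\geq3$.} Append $g-1$ entries $-1$ to $(s_i)$. The result is a signature of genus one. Realize it on a curve $Y$, with additional points $Q_1,\dots,Q_{g-1}$. Since $B$ is very ample, a general $z\in L(B)$ has $dz\neq0$ at every $Q_j$. Apply Proposition~\ref{attach}(a) with each $\tau_j$ equal to the type $((p,1))$ of genus one.

\smallskip From now on $g\geq2$ and $w\leq2$. We argue by induction on $(g,n)$, ordered lexicographically. If $2g<p$, we append the entry $s_0=3-2g=1-\kappa_0$ to the list $(s_i)$, which turns it into a signature of genus one. If $2g>p$, we leave the list unchanged.

Let $J$ be a mergeable sublist containing a positive entry. We claim that $s_J>-p$. If all entries outside $J$ are negative, then $s_J\geq1$, because $\sum(s_i-1)\geq0$ over the whole list. Otherwise there are two positive entries, one in $J$ and one outside, and they account for the whole weight. Every other entry then equals $1-\kappa_i$, while a positive entry is at least $p+1-\kappa_i$. So $s_J\geq p+1-\sum_J\kappa_i>-p$ by (\ref{size}).

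If $0\notin J$, let $\tau_J$ be obtained from $\tau$ by replacing the pairs indexed by $J$ with the single pair $(pb,s_J)$, where $b=\sum_J\lfloor e_i/p\rfloor\geq1$. This is a shorter type with the same genus and weight, so it is exceptional only if $\tau$ is. By induction it is realizable. Lemma~\ref{merge} and Proposition~\ref{attach}(b) then realize $\tau$. Thus:
\begin{equation}\label{move}
\begin{gathered}\text{$\tau$ is realizable if some mergeable sublist}\\
\text{of $(s_1,\dots,s_n)$ has a positive entry.}\end{gathered}
\end{equation}

{\it The case $2g>p$.} Put $\Sigma=\sum(\kappa_i-1)\geq n$. If $\Sigma\geq p$, use Lemma~\ref{greedy} and (\ref{move}). Otherwise write $p-\Sigma$ as a sum of one or two odd positive integers $2g_j-1$, and put $g'=\sum g_j$. Then $2g'\leq p+2-n$. This gives $g'<g$, since $n=1$ and $2g=p+1$ would force $s_1=p$.

Appending the entries $1-2g_j$ to $(s_i)$ gives a list $J$ with $\sum_J(\kappa-1)=p$. It is mergeable, and $s_J=2(g-g')-1$. The types $((p,2g_j-1))$ and $((p,s_J))$ have a single pair and positive genus less than $g$, so they are realizable. Attach them to the line of Lemma~\ref{merge} by Proposition~\ref{attach}(a).

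\smallskip{\it The case $2g<p$.} If $n=1$, use Lemmas~\ref{hyper} and~\ref{raise}. Let $n\geq2$. The type $\tau_0=((p,2g-3))$ is realizable by Lemma~\ref{hyper}.

Suppose first that $\kappa_0+\dots+\kappa_n\geq2p$. Lemma~\ref{greedy} gives a mergeable $J$ with a positive entry, and by (\ref{move}) we may assume that $0\in J$. The pair $(p,s_J)$ and the pairs of $\tau$ outside $J$ form a type of genus one, which is realizable. Attach it and $\tau_0$ to the line of Lemma~\ref{merge} by Proposition~\ref{attach}(a).

Suppose finally that $\kappa_0+\dots+\kappa_n=p$. If $w=1$, number the pairs so that $e_1=p$. The equality reads $2g-2+\kappa_1+\sum_{i\geq2}(e_i+1)=p$, so $\tau$ is small and there is nothing to prove. If $w=2$, then $B=P_i+P_j$ for some $i,j\geq1$. Proposition~\ref{base} realizes the signature $(s_0,\dots,s_n)$ with $B\not\sim2P_0$. A non-constant $z\in L(B)$ is then unramified at $P_0$. Attach $\tau_0$ at $P_0$ by Proposition~\ref{attach}(a).
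\end{proof}

We return to the minimal degree of a $1$-pointed curve. By \cite{Z1} it is a multiple of $p$ between $p$ and $(2g-1)p$.

\begin{coro} Let $g\geq1$.
\begin{enumerate}
\item Some once punctured curve of genus $g$ is an \'etale cover of the affine line of degree $d$ if and only if $p\mid d$ and $p\nmid2g-1$.
\item If $p\nmid2g-1$, both $p$ and $(2g-1)p$ occur as minimal degrees in genus $g$.
\item If $p>2g$, so does $mp$ for every odd $m$ with $1\leq m\leq2g-1$.
\end{enumerate}
\end{coro}

\begin{proof} The first assertion is the theorem for $n=1$, and it shows that $p$ occurs as a minimal degree. Let $x$ be a cover of degree $mp$ on $X\setminus P$, and suppose that $x_1$ is one of smaller degree. After scaling, $dx_1=dx$. So $x-x_1=f^p$, where $f$ has a single pole, of order $m$, at $P$. This is impossible for $m=2g-1$, because $f\,dx$ would contradict the residue theorem. The second assertion follows.

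It is also impossible if $m\leq2g-1$ is odd and $P$ is fixed by an involution with rational quotient. For $p>2g$, start with the cover of Lemma~\ref{hyper} and apply the proof of Lemma~\ref{raise} with $e_1=mp$, using a uniformizer $t$ which is odd under $y\mapsto-y$. Both $x$ and $t^{-mp}$ are odd, so $\theta$ commutes with the involution by the uniqueness in (\ref{hensel}). The involution therefore extends to the deformation. It still fixes $P$ and has rational quotient.
\end{proof}

\section{Two examples}

\begin{exem} The hypothesis $g\geq1$ cannot be dropped. For $p\geq5$, the type $((p,3),(1,-1),(1,-1))$ has genus zero and $\sum\kappa_i=p+2$. By Lemma~\ref{obst} it is not realizable, and this remains so if the first index is replaced by any multiple of $p$.
\end{exem}

\begin{exem} For $p=7$ there are two small types, both of genus two, namely $((7,5),(1,-1))$ and $((7,6),(2,-2))$. The first is realized by
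$$y^2=u^5+5u^3+3u,\qquad x=\frac{(u^2+1)\,y}u,\qquad dx=\frac{2\,du}{uy}.$$
So in characteristic $7$ the whole problem in positive genus reduces to the existence of a single cover of degree $9$. We expect all small types to be realizable, but we have no proof of this.
\end{exem}

\end{document}
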